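# The chromatic number of sparse block models and measurable graphons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaev and Kang determined the chromatic number of the stochastic block model, in terms of a variational quantity $W$, at densities above $n^{-1/4+\varepsilon}$ and under several further hypotheses. We prove that $\chi=(1+o(1))W/(2\log W)$ whenever $W\to\infty$, there are $W^{o(1)}$ blocks, and every edge probability is at most $1-W^{-o(1)}$. Neither $o(1)$ in these hypotheses can be replaced by a positive constant. We also prove the conjecture of Martinsson, Panagiotou, Su and Trujić for every measurable graphon bounded away from 1, together with its sparse analogue. Both results follow from two bounds valid for arbitrary random graphs with independent edges.

## 1. Introduction

Throughout, $G$ is a random graph on a set $V$ of $n$ vertices in which the pairs $uv$ are edges independently, with probabilities $p_{uv}<1$. Put
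$$q_{uv}=-\log(1-p_{uv})\ge p_{uv}.$$
Logarithms are natural, $\|\cdot\|$ is the 1-norm, $0/0=0$, and "whp" means with probability tending to 1.

In the *stochastic block model*, $V$ is split into blocks $B_1,\dots,B_k$ of sizes $\mathbf n=(n_1,\dots,n_k)$. We have $q_{uv}=q_{ij}$ for $u\in B_i$ and $v\in B_j$, where $Q=(q_{ij})$ is a symmetric matrix. For $x\in\mathbb R_+^k$ define
$$w(x)=\max_{0\le y\le x}\frac{y^TQy}{\|y\|},\qquad w_*(x)=\inf\Big\{\sum_{t=1}^r w(y^t):\ r\ge1,\ y^t\ge0,\ \sum_{t=1}^r y^t=x\Big\},$$
and let $W=w_*(\mathbf n)$.

More generally, let $\kappa\ge0$ be a bounded symmetric measurable kernel on a finite measure space. For integrable $g\ge 0$ put
$$w(g)=\sup_{0\le h\le g}\frac{\langle h,\kappa h\rangle}{\|h\|},\qquad \langle h,\kappa h\rangle=\iint\kappa(x,y)h(x)h(y)\,dx\,dy,$$
and define $w_*(g)$ through finite decompositions as above.

### Previous results

Bollobás [3] and Łuczak [9] found the asymptotics of $\chi(G(n,p))$ for $np\to\infty$ and $p$ bounded away from 1. Martinsson, Panagiotou, Su and Trujić [10] treated block models with fixed $k$, fixed block proportions and fixed probabilities.

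To my knowledge, the best result for block models is that of Isaev and Kang [7, Theorem 2.1]. Write $q^*=\max_iq_{ii}$, $\hat q=\sum_i n_iq_{ii}/n$ and $q_{\max}=\max_{i,j}q_{ij}$. They prove that whp
$$\chi(G)=(1+o(1))\frac{W}{2(1-\sigma)\log n},$$
provided that $0\le\sigma\le\sigma_0$ for a fixed $\sigma_0<1/4$ and
$$k=n^{o(1)},\quad q^*,\hat q=n^{-\sigma+o(1)},\quad \Big(1+\frac1{q^*}\Big)q_{\max}\ll\log n,\quad W\gg \frac{k\hat qq^*n}{\log n}.\tag{1}$$
They suggest that the result should extend to every $\sigma_0<1$.

The analogous formula for graphons was conjectured in [10, Conjecture 1.2]. Isaev and Kang [8] restated the conjecture for graphons bounded away from 0 and 1. They proved it for special classes, including uniform limits of step graphons and block-increasing graphons. They also proved its upper bound for Riemann integrable graphons.

### New results

**Theorem 1 (block models).** *Suppose that $W\to\infty$ and $q_{\max}=o(\log W)$.*

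*(a) If $k=W^{o(1)}$, then whp*
$$\chi(G)=(1+o(1))\frac{W}{2\log W}.$$

*(b) The lower bound in (a) holds with no restriction on $k$.*

*(c) If $k\le W^{\alpha+o(1)}$ for a fixed $\alpha\in[0,1)$, then whp*
$$\chi(G)\le\Big(\frac1{1-\alpha}+o(1)\Big)\frac W{2\log W}.$$
*The constant $1/(1-\alpha)$ is best possible for every $\alpha$.*

Since $\hat q^2n/(kq^*)\le W\le q^*n$ by [7, Theorem 2.6(d)], the hypotheses (1) give $W=n^{1-\sigma+o(1)}$. Thus (a) contains the theorem of Isaev and Kang. It also covers every $\sigma_0<1$, and average degrees that tend to infinity arbitrarily slowly. It needs no comparison between block sizes or between entries of $Q$, and it drops the last condition of (1). Section 5 shows that the hypothesis $q_{\max}=o(\log W)$ is also sharp.

**Theorem 2 (graphons).** *Let $\kappa:[0,1]^2\to[0,\infty)$ be bounded, symmetric and measurable, and let $\varphi=w_*(1)$. Suppose that $\rho=\rho(n)=o(\log n)$ and $d=\rho n\to\infty$. Sample independent uniform points $x_1,\dots,x_n\in[0,1]$, and then sample $G$ with $q_{uv}=\rho\kappa(x_u,x_v)$. Then whp*
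$$\chi(G)=(\varphi+o(1))\frac d{2\log d}.$$

For a graphon $\Gamma$ with $\sup\Gamma<1$, take $\rho=1$ and $\kappa=-\log(1-\Gamma)$. By Lemma 6(a) below, $\varphi$ is the constant $\varphi_*(\Gamma)$ of [8]. So Theorem 2 proves the conjecture as stated in [8], and needs no lower bound on $\Gamma$.

**Theorem 3 (no block structure).** *Let $Q$ be a nonnegative symmetric $n\times n$ matrix with off-diagonal entries $q_{uv}$, and let $D=\max_{S\subseteq V}\mathbf 1_S^TQ\mathbf 1_S/|S|$. Suppose that $D\to\infty$, that the largest entry of $Q$ is $o(\log D)$, and that $\log(2+n\max p_{uv})=D^{o(1)}$. Then whp*
$$\chi(G)\le(1+o(1))\frac D{2\log D}.$$
*Equality holds if $y^TQy\ge0$ whenever $\sum_v y_v=0$.*

In the Chung–Lu model $p_{ij}=pu_iu_j$, with $u_i\in[0,1]$ and $p=o(1)$, the matrix $q_{ij}=\sum_{s\ge1}(pu_iu_j)^s/s$ is positive semidefinite. Theorem 3 therefore determines $\chi$ for arbitrary weights, including power laws, once $D\ge(\log n)^{\omega(1)}$. If $\sum u_i=\Omega(n)$, it needs only $np\to\infty$. In comparison, [7, Theorem 1.4(a)] requires both $\sum u_i=\Omega(n)$ and $p\ge n^{-1/4+\varepsilon}$.

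### Two general bounds

For $S\subseteq V$ let $q(S)$ be the sum of $q_{uv}$ over the unordered pairs in $S$. Thus $S$ is independent with probability $e^{-q(S)}$. For $S\subseteq V$ and $z\in[0,1]^V$ put
$$\operatorname{mad}(S)=\max_{U\subseteq S}\frac{2q(U)}{|U|},\qquad \operatorname{mad}(z)=\max_{0\le y\le z}\frac{\sum_{u\ne v}q_{uv}y_uy_v}{\|y\|},$$
where sums over $u\neq v$ run over ordered pairs. Outside the block model, $q_{\max}$ denotes $\max_{u\ne v} q_{uv}$. A *random set* means a random subset of $V$ that is jointly distributed with $G$.

**Theorem 4.** *For every $\varepsilon>0$ there are $c,D_0>0$ with the following property. Let $z^1,\dots,z^r\in[0,1]^V$ sum to the all-ones vector. Suppose that $D\ge D_0$, that $q_{\max}\le c\log D$, and that $D_t\ge\max\{D,\operatorname{mad}(z^t)\}$ for every $t$. Then there is a random set $R$ such that $\Pr(v\in R)\le\exp(-D^c)$ for every $v$, and almost surely*
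$$\chi(G-R)\le(1+\varepsilon)\sum_{t=1}^r\frac{D_t}{2\log D_t}.$$

**Theorem 5.** *Let $f:V\to\mathbb R$ and $\beta\ge0$ satisfy*
$$f(U):=\sum_{v\in U}f(v)\le\operatorname{mad}(U)+\beta\quad\text{for all }U\subseteq V.$$
*If $A=f(V)\ge 2$, then with probability $1-O((\log A)^{-1/2})$,*
$$\chi(G)\ge\chi_f(G)\ge\frac A{2\log A+\sqrt{\log A}+\beta}.$$
*Here $\chi_f$ is the fractional chromatic number, and the implied constant is absolute.*

Neither bound involves $n$, which is why they apply to sparse graphs.

### Method and credits

To prove Theorem 4, we plant a random colouring and bound the relative entropy of the planted graph by writing the weights inside the colour classes as an average of forests. We then transfer the colouring to $G$ by Marton's coupling [11].

Several ingredients have precedents. Combining a weak second moment estimate with concentration goes back to Frieze [5]. For second moments and planting in colouring problems, see [2, 1]. Bounding a partition function by averaging over trees is an idea of Wainwright, Jaakkola and Willsky [14]. Proposition 11 is in the spirit of Matula's expose-and-merge method [12]. Theorem 5 sharpens the weight-ordering argument of Mohar and Wu [13] by using supermodularity.

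## 2. Preliminaries

We use the following Chernoff bounds. If $Z$ is a sum of independent variables with values in $[0,b]$ and $\mathbb EZ\le\mu$, then for $0<\varepsilon\le1$ and $x>0$,
$$\Pr(Z\ge(1+\varepsilon)\mu)\le e^{-\varepsilon^2\mu/(3b)},\qquad \Pr(Z\ge x)\le(e\mu/x)^{x/b}.\tag{2}$$

We also use summation by parts. If $f_1\ge\dots\ge f_n\ge0$, then
$$\sum_{j\le s}\pi_j\le\delta s\ \text{ for all }s\quad\Longrightarrow\quad\sum_jf_j\pi_j\le\delta\sum_jf_j.\tag{3}$$

Finally, we need Edmonds' description of the forest polytope [4]. A nonnegative vector $x$, indexed by the pairs of a finite set, is a convex combination of indicator vectors of forests if $\sum_{e\subseteq U}x_e\le|U|-1$ for every nonempty subset $U$.

**Lemma 6.** *Let $\kappa$ be a kernel as in Section 1.*

*(a) The supremum defining $w(g)$ may be restricted to functions $h=g\mathbf 1_S$. In particular, $\operatorname{mad}(\mathbf 1_S)=\operatorname{mad}(S)$.*

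*(b) For every integrable $g_0\ge0$ there is $f\in L^\infty$ such that $\int fg_0=w_*(g_0)$ and $\int fg\le w(g)$ for all integrable $g\ge0$.*

*(c) On a space with $k$ points, decompositions into $k+1$ terms suffice in the definition of $w_*$.*

For finite spaces, (a) and (c) are contained in [7].

*Proof.* (a) Let $w'$ be the restricted supremum. Write $h=g\phi$ with $0\le\phi\le1$, and put $h_s=g\mathbf 1_{\{\phi>s\}}$. Since $\phi(x)\phi(y)\le\min\{\phi(x),\phi(y)\}$,
$$\langle h,\kappa h\rangle\le\int_0^1\langle h_s,\kappa h_s\rangle\,ds\le w'\int_0^1\|h_s\|\,ds=w'\|h\|.$$

(b) The functional $w$ is monotone and positively homogeneous, and $w(g)\le\|\kappa\|_\infty\|g\|$. Hence $w_*$ is positively homogeneous, and it is subadditive by definition. It is also monotone: if $g\le g'$, multiply a decomposition of $g'$ by $g/g'$.

So $g\mapsto w_*(g^+)$ is sublinear on $L^1$. By the Hahn–Banach theorem, it dominates a linear functional that agrees with it at $g_0$. This functional has norm at most $\|\kappa\|_\infty$, so it is represented by some $f\in L^\infty$.

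(c) Apply Carathéodory's theorem for cones to the vectors $(y^t,w(y^t))\in\mathbb R^{k+1}$, and use homogeneity. ∎

The next lemma is a weighted form of Hakimi's orientation theorem [6].

**Lemma 7.** *If $\operatorname{mad}(z)\le D$, there are numbers $a_{vu}\ge0$, for distinct $u,v$ in the support of $z$, such that $a_{vu}+a_{uv}=q_{uv}$ and $\sum_ua_{vu}z_u\le D/2$ for each such $v$.*

*Proof.* Give the pair $uv$ mass $q_{uv}z_uz_v$, and give the vertex $v$ capacity $Dz_v/2$. The pairs inside any set $S$ have total mass at most the capacity of $S$. By the max-flow min-cut theorem, each mass can be split between its two endpoints without exceeding any capacity. Write the share of $v$ as $a_{vu}z_uz_v$. ∎

Put $a_v(S)=\sum_{u\in S\setminus\{v\}}a_{vu}$. Since $q(U)=\sum_{v\in U}a_v(U)$, we have
$$\operatorname{mad}(S)\le2\max_{v\in S}a_v(S).\tag{4}$$

**Lemma 8.** *Let $N$ be sufficiently large, and suppose that all $p_{uv}\le N/n$. If a random set $R$ satisfies $\Pr(v\in R)\le N^{-2}$ for all $v$, then $\chi(G[R])\le\lceil4\log N\rceil$ with probability at least $1-3/N$.*

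*Proof.* By Markov's inequality, $\Pr(|R|>n/N)\le1/N$. Put $r=\lceil4\log N\rceil$. A graph that is not $r$-colourable has a subgraph of minimum degree at least $r$. For $1\le s\le n/N$, (2) bounds the probability that some $s$ vertices span at least $rs/2$ edges by
$$\Big[\frac{en}s\Big(\frac{esN}{rn}\Big)^{r/2}\Big]^s=\Big[\frac{e^2N}r\Big(\frac{esN}{rn}\Big)^{r/2-1}\Big]^s\le\Big[\frac{e^3N}re^{-r/2}\Big]^s\le N^{-s}.$$
Summing over $s$ completes the proof. ∎

## 3. Proof of Theorem 4

### 3.1 Transferring a planted colouring

For a partial colouring $\tau$ of $V$, let $M(\tau)$ be the set of pairs whose two vertices are coloured and have the same colour. We regard a forest as a set of pairs.

**Lemma 9.** *Let $\lambda,\theta>0$, and let $\tau$ be a random partial colouring with the following properties.*

1. *Every nonempty subset $U$ of a colour class satisfies $q(U)\le\lambda(|U|-1)$.*
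2. *Every forest $F$ on $V$ satisfies $\Pr(F\subseteq M(\tau))\le\theta^{|F|}$.*

*Then $G$ and $\tau$ can be coupled, together with a random set $X$, so that no edge of $G-X$ lies in $M(\tau)$ and $\Pr(v\in X)\le\sqrt{\theta e^\lambda}$ for every $v$.*

*Proof.* Put $\delta=\theta e^\lambda$. Form $G'$ by sampling $\tau$ and an independent copy of $G$, and deleting the edges in $M(\tau)$.

*Step 1: relative entropy.* Fix a nonempty $S\subseteq V$. Let $P_S$ and $P'_S$ be the laws of $G[S]$ and $G'[S]$, and let $M$ be the set of pairs of $M(\tau)$ inside $S$. The density of $P'_S$ with respect to $P_S$ is
$$\Lambda(H)=\mathbb E_\tau\Big[\exp\Big(\sum_{e\in M}q_e\Big)\mathbf 1\{E(H)\cap M=\emptyset\}\Big].$$
If $M'$ is an independent copy of $M$, it follows that
$$\mathbb E_{P_S}\Lambda^2=\mathbb E\exp\Big(\sum_{e\in M\cap M'}q_e\Big).$$

Fix $M$. Summing property 1 over the colour classes shows that the vector $(q_e\mathbf 1\{e\in M\}/\lambda)_e$ lies in the forest polytope on $S$. By convexity and property 2,
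$$\begin{aligned}
\mathbb E_{M'}\exp\Big(\sum_{e\in M\cap M'}q_e\Big)&\le\max_F\ \mathbb E\,e^{\lambda|F\cap M'|}\\
&=\max_F\sum_{F'\subseteq F}(e^\lambda-1)^{|F'|}\Pr(F'\subseteq M')\le(1+\delta)^{|S|},
\end{aligned}$$
where $F$ ranges over the forests on $S$. Jensen's inequality now gives
$$\mathrm{KL}(P'_S\,\|\,P_S)\le\log\mathbb E_{P_S}\Lambda^2\le\delta|S|.\tag{5}$$

*Step 2: a coupling for each ordering.* Fix an ordering $v_1,\dots,v_n$ of $V$, and generate $G$ and $G'$ vertex by vertex. At step $j$, draw the two sets of earlier neighbours of $v_j$ from a maximal coupling of their conditional laws. For $G$, this law does not depend on the past.

Let $X$ be the set of vertices at which the two sets differ. Then $G-X=G'-X$. Finally, sample $\tau$ from its conditional law given $G'$. No edge of $G-X$ lies in $M(\tau)$.

Let $\pi_j=\Pr(v_j\in X)$. Let $\Delta_j$ be the expected relative entropy of the conditional law for $G'$ at step $j$ with respect to the law for $G$. Pinsker's and Jensen's inequalities give $\pi_j^2\le\Delta_j$. The chain rule and (5) give $\sum_{j\le s}\Delta_j\le\delta s$. By the Cauchy–Schwarz inequality,
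$$\sum_{j\le s}\pi_j\le s\sqrt\delta\quad\text{for every }s.$$

*Step 3: mixing the orderings.* Given a probability vector $f$ on $V$, order the vertices by decreasing $f$. By (3), the resulting coupling satisfies $\sum_vf(v)\Pr(v\in X)\le\sqrt\delta$.

Apply the minimax theorem to the finite game in which one player chooses an ordering, the other chooses a vertex $v$, and the payoff is $\Pr(v\in X)$. It gives a mixture of our couplings with $\Pr(v\in X)\le\sqrt\delta$ for all $v$. Mixing preserves the laws of $G$ and $\tau$. ∎

### 3.2 Constructing the planted colouring

For the rest of Section 3, fix $0<\varepsilon\le1/20$, let $D$ be sufficiently large in terms of $\varepsilon$ alone, and write $\ell=\log D$.

**Proposition 10.** *If $\operatorname{mad}(V)\le D$ and $q_{\max}\le\varepsilon^3\ell$, there is a random set $R$ with*
$$\chi(G-R)\le(1+21\varepsilon)\frac D{2\ell},\qquad\Pr(v\in R)\le D^{-\varepsilon/3}\quad\text{for all }v.$$

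*Proof.* We construct $\tau$ as in Lemma 9, with $\lambda=(1-\varepsilon)\ell$. We use two disjoint palettes, of sizes
$$m_1=\Big\lceil\frac D{2(1-3\varepsilon)\ell}\Big\rceil,\qquad m_2=\Big\lceil\frac{8\varepsilon D}\ell\Big\rceil.$$
Note that $m_1+m_2\le(1+21\varepsilon)D/(2\ell)$ and $m_2\le2m_1$.

*The first palette.* Take the numbers $a_{vu}$ from Lemma 7 with $z=\mathbf 1$. Colour the vertices independently and uniformly from the first palette. Call this colouring $\tau_0$, and let $U_1,\dots,U_{m_1}$ be its classes.

Call $v$ *heavy* if $a_v(U_{\tau_0(v)})>(1-2\varepsilon)\ell$. The left side has mean at most $(1-3\varepsilon)\ell$ and variance at most $\varepsilon^3\ell^2$. By Chebyshev's inequality, each vertex is heavy with probability at most $\varepsilon$.

The vertices that are not heavy keep their colours. If $U$ is a set of $s\ge2$ such vertices of one colour, then (4) gives
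$$\frac{q(U)}{s-1}=\frac{q(U)}s+\frac{q(U)}{s(s-1)}\le(1-2\varepsilon)\ell+\frac{q_{\max}}2\le\lambda.$$
So property 1 holds for the first palette.

*The heavy vertices.* Every nonempty set $S$ contains a vertex whose total weight to $S$ is at most $2q(S)/|S|\le D$. We can therefore fix, in advance, an ordering of $V$ with $\sum_{u<v}q_{uv}\le D$ for all $v$. Put
$$Y_v=\sum_{u<v,\ u\text{ heavy}}q_{uv}.$$
Then $\mathbb EY_v\le\varepsilon D$. Moreover $Y_v=\sum_i\psi(U_i)$, where
$$\psi(U)=\sum_{u\in U,\ u<v}q_{uv}\,\mathbf 1\{a_u(U)>(1-2\varepsilon)\ell\}$$
is an increasing function of $U$.

Given $U_1$, the set $U_2$ contains each vertex outside $U_1$ independently with probability $1/(m_1-1)$. Hence $\mathbb E[\psi(U_2)\mid U_1]$ is decreasing in $U_1$. By Harris's inequality, $\operatorname{Cov}(\psi(U_1),\psi(U_2))\le0$. Therefore
$$\operatorname{Var}Y_v\le m_1\,\mathbb E\Big(\sum_{u\in U_1,\,u<v}q_{uv}\Big)^2\le\frac{D^2}{m_1}+q_{\max}D\le3D\ell,$$
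and so
$$\Pr(Y_v>2\varepsilon D)\le\frac{3\ell}{\varepsilon^2D}.\tag{6}$$

*The second palette.* Heavy vertices with $Y_v>2\varepsilon D$ are left uncoloured. Process the other heavy vertices in increasing order. A colour of the second palette is *available* at $v$ if the total weight from $v$ to earlier vertices of that colour is at most $\ell/2$. At most $4\varepsilon D/\ell\le m_2/2$ colours are unavailable. Give $v$ a uniformly random available colour.

This defines $\tau$. A nonempty subset $U$ of a new colour class has $q(U)\le(\ell/2)(|U|-1)$, so property 1 holds for the second palette too.

*Property 2.* Let $F$ be a forest. If $F\subseteq M(\tau)$, each nontrivial component of $F$ uses a single palette. There are at most $2^{|F|}$ ways to assign palettes to these components. Fix one, and let $F=F_1\cup F_2$ be the corresponding split.

The probability that $F_1\subseteq M(\tau_0)$ is $m_1^{-|F_1|}$. Given $\tau_0$, every vertex of a component of $F_2$, other than the first, must choose one prescribed colour. This has probability at most $(2/m_2)^{|F_2|}$. So property 2 holds with $\theta=4/m_2$.

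Apply Lemma 9, and let $R$ consist of $X$ and the uncoloured vertices. Then $\tau$ properly colours $G-R$. By (6),
$$\Pr(v\in R)\le\Big(\frac{\ell D^{-\varepsilon}}{2\varepsilon}\Big)^{1/2}+\frac{3\ell}{\varepsilon^2D}\le D^{-\varepsilon/3}.\qquad∎$$

### 3.3 Shrinking the uncoloured set

**Proposition 11.** *If $\operatorname{mad}(V)\le D$ and $q_{\max}\le\varepsilon^3\ell/2$, there is a random set $R$ with*
$$\chi(G-R)\le(1+30\varepsilon)\frac D{2\ell},\qquad\Pr(v\in R)\le\exp(-D^{\varepsilon/2})\quad\text{for all }v.$$

*Proof.* Put
$$L=\lceil D^\varepsilon\rceil,\qquad D'=(1+\varepsilon)D/L\ge D^{1-\varepsilon},\qquad T=D/\ell^2.$$
Take $a_{vu}$ from Lemma 7 with $z=\mathbf 1$. Independently of $G$, assign the vertices independently and uniformly to parts $V_1,\dots,V_L$. Call $v$ *typical* if $a_v(V_j)\le D'/2$ for every $j$. By (2), the probability that $v$ is not typical is at most
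$$L\exp\Big(-\frac{\varepsilon^2D}{6L\ell}\Big)\le e^{-\sqrt D}.$$

Condition on the partition, and let $V_j'$ be the set of typical vertices in $V_j$. By (4), $\operatorname{mad}(V'_j)\le D'$. Apply Proposition 10, with parameter $D'$, to each $G[V_j']$. Sample the resulting set $R_j$ from its conditional law given $G[V_j']$, using fresh randomness for each $j$. The sets $R_j$ are then mutually independent, and jointly independent of all edges between different parts.

With $R_0=\bigcup_jR_j$ and disjoint palettes on the parts,
$$\chi(G[\textstyle\bigcup_j V_j']-R_0)\le L(1+21\varepsilon)\dfrac{D'}{2\log D'}\le(1+28\varepsilon)\dfrac D{2\ell}.\tag{7}$$

We now colour most of $R_0$. Using fresh randomness, orient each edge $uv$ of $G$ from $v$ to $u$ with probability $a_{vu}/q_{uv}$, and from $u$ to $v$ otherwise. The arc from $v$ to $u$ is present with probability at most $a_{vu}$. Fix a typical vertex $v\in V_i$. We apply the second bound in (2) three times.

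- The sum $a_v(R_0)=\sum_ja_v(R_j)$ has independent terms in $[0,D']$, and its mean is at most $D(D')^{-\varepsilon/3}\le T/e^2$. So $\Pr(a_v(R_0)\ge T)\le e^{-T/D'}\le e^{-L/(2\ell^2)}$.
- The number of arcs from $v$ into $V_i$ has mean at most $D'/2\le T$. It is at least $8T$ with probability at most $e^{-T}$.
- Condition on any $R_0$ with $a_v(R_0)<T$. The number of arcs from $v$ into $R_0\setminus V_i$ is still a sum of independent indicators, with mean at most $T$. It too is at least $8T$ with probability at most $e^{-T}$.

Let $R$ consist of the vertices that are not typical, together with the vertices of $R_0$ that send at least $16T$ arcs into $R_0$. Then
$$\Pr(v\in R)\le e^{-\sqrt D}+e^{-L/(2\ell^2)}+2e^{-T}\le\exp(-D^{\varepsilon/2}).$$
Every subgraph of $G[R_0\setminus R]$ has average degree below $32T$. So this graph can be coloured with at most $32T+1\le\varepsilon D/\ell$ further colours. Together with (7), this proves the proposition. ∎

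### 3.4 Completing the proof of Theorem 4

Take $c=\varepsilon^3/2$. Independently of $G$, assign the vertices independently to parts $V_1,\dots,V_r$, with $\Pr(v\in V_t)=z^t_v$. Let $a^t$ be given by Lemma 7 for $z^t$ and $D_t$.

Discard $v\in V_t$ if $a_v^t(V_t)>(1+\varepsilon)D_t/2$. Conditionally on $v\in V_t$, this has probability at most $\exp(-\varepsilon^2D_t/(6\ell))\le e^{-\sqrt D}$, by (2). By (4), the remainder of $V_t$ has $\operatorname{mad}$ at most $(1+\varepsilon)D_t$.

Given the partition, apply Proposition 11 to each remainder, with parameter $(1+\varepsilon)D_t$ and its own palette. Let $R$ be the union of the resulting random sets and the discarded vertices. Then
$$\Pr(v\in R)\le e^{-\sqrt D}+\exp(-D^{\varepsilon/2})\le\exp(-D^c),$$
and $\chi(G-R)\le(1+30\varepsilon)(1+\varepsilon)\sum_tD_t/(2\log D_t)$. Rescaling $\varepsilon$ gives the theorem. ∎

## 4. Proof of Theorem 5

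Since $\operatorname{mad}$ is monotone, $f^+$ also satisfies the hypothesis. After scaling $f^+$ down to total weight $A$, we may assume $f\ge0$. Label $V=[n]$ so that $f$ is nonincreasing, and put
$$t=\log A,\qquad K=A/\sqrt t,\qquad\xi(Y)=q(Y)-t|Y|.$$
Since $q_{uv}\ge0$, the function $\xi$ is supermodular:
$$\xi(Y\cup Y')+\xi(Y\cap Y')\ge\xi(Y)+\xi(Y').$$

Call $Y$ *dense* if $\xi(Y)>0$. The probability that some dense independent set $Y$ satisfies $\max Y\le K|Y|$ is at most
$$\sum_{s\ge1}\binom{\lfloor Ks\rfloor}se^{-ts}\le\sum_{s\ge1}\Big(\frac e{\sqrt t}\Big)^s=O(t^{-1/2}),$$
where we may assume that $A$ is large. Suppose that no such set exists. Then
$$|Y|<s/K\quad\text{for every dense independent set }Y\subseteq[s].\tag{8}$$

Let $U$ be any independent set. Scan $U$ in increasing order. Keep a vertex unless adding it to the vertices already kept would create a dense subset. Let $U_0$ be the set of kept vertices, and let $X=U\setminus U_0$. Since $U_0$ has no dense subset, $\operatorname{mad}(U_0)\le2t$. Hence $f(U_0)\le2t+\beta$.

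Write $X=\{x_1<x_2<\cdots\}$. For each $j$ there is a dense set $Y_j$ with
$$x_j\in Y_j\subseteq(U_0\cap[x_j])\cup\{x_j\}.$$
Put $Z_j=Y_1\cup\dots\cup Y_j$ and $Z_0=\emptyset$. Since $Z_{j-1}\cap Y_j\subseteq U_0$, this intersection is not dense. Therefore
$$\xi(Z_j)\ge\xi(Z_{j-1})+\xi(Y_j)-\xi(Z_{j-1}\cap Y_j)>\xi(Z_{j-1}).$$

So for $j\ge1$, the set $Z_j$ is a dense independent subset of $[x_j]$ containing $x_1,\dots,x_j$. By (8), $j<x_j/K$. Thus $|X\cap[s]|\le s/K$ for every $s$, and (3) gives $f(X)\le A/K=\sqrt t$.

Every independent set therefore has weight at most $2t+\sqrt t+\beta$, while $V$ has weight $A$. The bound on $\chi_f(G)$ follows. ∎

**Remark.** Let $H_{1/2}$ keep each edge of a graph $H$ independently with probability $1/2$, and let $m=\chi_f(H)\to\infty$. Take $f$ to be $\log2$ times an optimal fractional clique weighting of $H$. Then $f(U)\le\chi(H[U])\log2\le\operatorname{mad}(U)+\log2$. Theorem 5 gives, whp,
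$$\chi_f(H_{1/2})\ge(1-o(1))\frac m{2\log_2m}.$$
This is sharp for complete graphs. It improves [13, Theorem 1] by a factor of 2.

## 5. Block models: proof of Theorem 1

**Lower bound.** Lemma 6(b) gives a vector $\mathbf f\in\mathbb R^k$ with $\mathbf f\cdot\mathbf n=W$ and $\mathbf f\cdot y\le w(y)$ for all $y\ge0$. Give each vertex $v\in B_i$ the weight $f(v)=\mathbf f_i$.

For $U\subseteq V$ let $b(U)=(|U\cap B_i|)_i$. By Lemma 6(a), there is $U'\subseteq U$ such that
$$f(U)\le w(b(U))=\frac{b(U')^TQ\,b(U')}{|U'|}\le\frac{2q(U')}{|U'|}+q^*\le\operatorname{mad}(U)+q^*.$$
Theorem 5, with $A=W$ and $\beta=q^*=o(\log W)$, proves (b).

**Upper bound.** Suppose that $k\le W^{\alpha+o(1)}$, and fix $\varepsilon>0$. By Lemma 6(c), we can write $\mathbf n=\sum_{t=1}^{k+1}y^t$ with $\sum_tw(y^t)\le W+1$. For $v\in B_i$ put $z^t_v=y^t_i/n_i$.

If $0\le y\le z^t$, then the vector $\bar y$ of block sums of $y$ satisfies $\bar y\le y^t$, $\|\bar y\|=\|y\|$ and $\sum_{u\neq v}q_{uv}y_uy_v\le \bar y^TQ\bar y$. Hence $\operatorname{mad}(z^t)\le w(y^t)$.

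Put
$$D=\frac{\varepsilon W}{k+1}\ge W^{1-\alpha-o(1)},\qquad D_t=w(y^t)+D.$$
Since $q_{\max}=o(\log D)$, Theorem 4 applies. It gives a random set $R$ with
$$\chi(G-R)\le\frac{(1+\varepsilon)^2+o(1)}{1-\alpha}\cdot\frac W{2\log W},\qquad\Pr(v\in R)\le\exp(-D^c)\le W^{-2}.$$

For every $y\geq 0$ we have $w(y)\ge y_iq_{ii}$. Summing over a decomposition of $\mathbf n$ gives $W\ge n_iq_{ii}$. So Lemma 8 applies to each $G[B_i]$ with $N=W$. With probability at least $1-3k/W=1-o(1)$,
$$\chi(G[R])\le\sum_i\chi(G[R\cap B_i])\le k\lceil4\log W\rceil=o(W/\log W).$$
As $\varepsilon$ is arbitrary, this proves the bound in (c). Taking $\alpha=0$ and using (b) proves (a).

**Sharpness of (c).** The case $\alpha=0$ follows from (a). For $0<\alpha<1$, take $k=\lfloor s^{\alpha/(1-\alpha)}\rfloor$ blocks of size $s\to\infty$, so that $n=ks$. Put $M=\sqrt{\log n}$, and let $q_{ii}=1$ and $q_{ij}=M$ for $i\ne j$.

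Here $w(y)\ge\|y\|$, with equality when $y$ is supported on one coordinate. Thus $W=n$, $k=W^{\alpha+o(1)}$ and $q_{\max}=o(\log W)$.

Let $b=\lceil2\log s+M\rceil$. The probability that some block contains an independent $b$-set is at most
$$ks^be^{-b(b-1)/2}\le ke^{-b(M-1)/2}=o(1).$$
By another union bound, whp every independent set $U$ has $q(U)\le2|U|\log n$. So whp every independent set satisfies
$$M|U|(|U|-b)/2\le q(U)\le2|U|\log n.$$
This gives $|U|\le b+4M=(2(1-\alpha)+o(1))\log n$. Hence $\chi(G)\ge\big(\frac1{1-\alpha}-o(1)\big)\frac W{2\log W}$ whp. ∎

**Sharpness of the condition on $q_{\max}$.** Take one block with $p=1-n^{-\gamma}$, where $\gamma\in(0,2)$ is fixed and $2/\gamma$ is not an integer. Then $W=\gamma n\log n$ and $q_{\max}\sim\gamma\log W$. The formula in (a) would give $\chi\sim\gamma n/2$.

Let $r=\lfloor2/\gamma\rfloor$. The expected number of independent $(r+1)$-sets is at most $n^{r+1-\gamma r(r+1)/2}=o(n)$. So whp, in every proper colouring, all but $o(n)$ vertices lie in classes of size at most $r$. Thus $\chi\ge(1-o(1))n/r$, and $1/r>\gamma/2$. The formula therefore fails for arbitrarily small $\gamma$.

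## 6. Graphons: proof of Theorem 2

Put $K=\max\{1,\sup\kappa\}$. The hypotheses imply $\rho=o(\log d)$, as one sees by treating $\rho\le1$ and $\rho>1$ separately. We apply Theorems 4 and 5 conditionally on the points $x_v$.

**Lower bound.** We may assume $\varphi>0$. By Lemma 6(b), there is a bounded $f$ with $\int f=\varphi$ and $\int fg\le w(g)$ for all integrable $g\ge0$.

Almost surely, the $x_v$ are distinct points of $(0,1)$, each $x_v$ is a Lebesgue point of $f$, and each $(x_u,x_v)$ with $u\ne v$ is a Lebesgue point of $\kappa$. We claim that then
$$\rho\sum_{v\in U}f(x_v)\le\operatorname{mad}(U)+\rho K\quad\text{for every }U\subseteq V.\tag{9}$$

Fix $U$. For small $\delta>0$, let $I_v=[x_v-\delta,x_v+\delta]$ and $g_\delta=(2\delta)^{-1}\sum_{v\in U}\mathbf 1_{I_v}$. As $\delta\to0$, we have $\int fg_\delta\to\sum_{v\in U}f(x_v)$ and
$$\eta(\delta):=\sum_{u\ne v\in U}\frac1{4\delta^2}\iint_{I_u\times I_v}|\kappa-\kappa(x_u,x_v)|\to0.$$

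Let $0\le h\le g_\delta$, and put $y_v=\int_{I_v}h\in[0,1]$ for $v\in U$. If $\|h\|\le1$, then $\langle h,\kappa h\rangle\le K\|h\|$. If $\|h\|>1$, then by Lemma 6(a),
$$\langle h,\kappa h\rangle\le\sum_{u\ne v\in U}\kappa(x_u,x_v)y_uy_v+K\sum_{v\in U} y_v^2+\eta(\delta)\le\Big(\frac{\operatorname{mad}(U)}\rho+K+\eta(\delta)\Big)\|h\|.$$
Thus $\int fg_\delta\le w(g_\delta)\le\operatorname{mad}(U)/\rho+K+\eta(\delta)$. Letting $\delta\to0$ proves (9).

By the law of large numbers, $\rho\sum_vf(x_v)=(\varphi+o(1))d$ whp. Theorem 5, with $\beta=\rho K$, gives the lower bound.

**Upper bound.** We first show that for every fixed measurable $g:[0,1]\to[0,1]$, the vector $z=(g(x_v))_v$ satisfies, whp,
$$\operatorname{mad}(z)\le(w(g)+o(1))\,d.\tag{10}$$

Fix $\gamma\in(0,1)$. Choose a kernel $\kappa'$ with $0\le\kappa'\le K$ and $\|\kappa-\kappa'\|\le\gamma^2$ that is constant on each $J\times J'$, where $J$ and $J'$ range over a finite partition of $[0,1]$ into intervals. By Chebyshev's inequality, whp
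$$\sum_{u\ne v}|\kappa-\kappa'|(x_u,x_v)\le2\gamma^2n^2,\qquad\sum_{x_v\in J}g(x_v)\le(1+\gamma)\,n\int_Jg\quad\text{for all }J.$$

Assume these bounds, and let $0\le y\le z$. If $\|y\|\le\gamma n$, the quotient defining $\operatorname{mad}(z)$ is at most $K\gamma d$.

Otherwise, define $h$ on each $J$ to be a multiple of $g$ with $\int_Jh=n^{-1}\sum_{x_v\in J}y_v$, taking $h=0$ on $J$ if $\int_J g=0$. Then $0\le h\le(1+\gamma)g\le2$ and $\|h\|=\|y\|/n$. Hence
$$\begin{aligned}
\sum_{u\ne v}\kappa(x_u,x_v)y_uy_v&\le n^2\big(\langle h,\kappa'h\rangle+2\gamma^2\big)\\
&\le n^2\big(\langle h,\kappa h\rangle+6\gamma^2\big)\le n\|y\|\big((1+\gamma)w(g)+6\gamma\big).
\end{aligned}$$
Since $\gamma$ is arbitrary, (10) follows.

Now fix $\varepsilon>0$, and choose $g_1,\dots,g_r\ge0$ with $\sum_tg_t=1$ and $\sum_tw(g_t)\le\varphi+\varepsilon$. By (10), whp Theorem 4 applies with
$$z^t_v=g_t(x_v),\qquad D=\varepsilon d/r,\qquad D_t=d\,w(g_t)+D.$$
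It gives a random set $R$ with
$$\chi(G-R)\le(1+\varepsilon+o(1))(\varphi+2\varepsilon)\frac d{2\log d}.$$
Lemma 8, with $N=Kd$, shows that $\chi(G[R])=O(\log d)$ whp. As $\varepsilon$ is arbitrary, the proof is complete. ∎

## 7. Proof of Theorem 3

We have $\operatorname{mad}(V)\le D$. Apply Theorem 4 with $r=1$ and $D_1=D$, and put $N=D+n\max p_{uv}$. Since $\log N=D^{o(1)}$, eventually $\exp(-D^c)\le N^{-2}$. By Lemma 8, whp the set $R$ needs only $D^{o(1)}$ further colours. This proves the upper bound.

For the lower bound, let $S$ attain the maximum defining $D$, and put $\nu=\mathbf 1_S/|S|$. For $v\in S$ define
$$f(v)=2(Q\nu)_v-\nu^TQ\nu.$$
Then $f(S)=|S|\,\nu^TQ\nu=D$.

For nonempty $U\subseteq S$, the vector $y=\mathbf 1_U-|U|\nu$ has coordinate sum zero. Hence
$$0\le y^TQy=\mathbf 1_U^TQ\mathbf 1_U-|U|f(U),$$
and so $f(U)\le\operatorname{mad}(U)+\max_vQ_{vv}$. Theorem 5, applied to $G[S]$, gives $\chi(G)\ge(1-o(1))D/(2\log D)$ whp. ∎
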